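# Discovering time-varying aeroelastic forces from a single vortex-induced vibration event: an optimal method and sharp limits for sparse identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the time-varying, nonlinear aeroelastic force on a bridge mode can be learned from one noisy record of vortex-induced vibration (VIV). Time-varying *sparse identification of nonlinear dynamics* (SINDy) has been applied to the vibration envelope, but the envelope does not determine the force, even without noise. We introduce a cycle-resolved SINDy that uses the waveform, and prove that it recovers the coefficients with error of order $(\sigma/\varepsilon^{\kappa})^{2\beta/(2\beta+1)}+\varepsilon^{\beta-\kappa}$. Here $1/\varepsilon$ is the length of the event, $\sigma$ the level of buffeting and sensor noise, $\beta$ the smoothness of the coefficients, and $\kappa$ an explicit integer determined by the candidate library. No method can improve this rate. For polynomial forces with $s$ active terms, we also find the sharp buffeting threshold for identifying those terms. It is $\varepsilon^k$, where $k$ is the largest integer with $(k+1)(k+2)/2\le 2s$, however high the degree of the library. All results are analytical.

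## I. Introduction

Monitoring systems record the response of long-span bridges under wind conditions that no laboratory reproduces. Natural wind changes during a VIV event, and the aeroelastic force changes with it. Li *et al.* [1] addressed this by applying SINDy [2] in a moving window to the vibration envelope of a suspension bridge. They obtained time-varying amplitude equations and sorted them into four regimes by polynomial order. Those equations reproduce the measured events. To use such a model for design, one must also know that it describes the force that produced the event.

The conventional description of VIV is a lightly damped oscillator with a nonlinear self-excited force, calibrated in a wind tunnel [3]. Field data have also been used to train neural amplitude models [4]. For other self-excited oscillators, constant parameters have been inferred from the random fluctuations of long, stationary records [5]. Higher harmonics are likewise a known source of information on nonlinear forces [6].

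Data-driven methods for time-varying equations now include group sparsity [7], generative models [8], moving windows with learned forecasts of the coefficients [9], and online Bayesian regression [10]. The error analyses known to us assume that the coefficients are identifiable or that the regression is well conditioned [10,11]. For VIV this is the central difficulty, since the motion is almost a circle in the phase plane. Distinct polynomial models can agree on a circle [12]. Boullé *et al.* [13] observe ill-conditioning near the invariant circle of a Hopf normal form and leave the quantitative theory of such near-degeneracy as a possible extension.

Our aim is a method that provably recovers the time-varying force from one event, together with a proof that it is optimal. We derive the conditioning of the regression from the slight distortion of the circle by the force itself. To our knowledge, the resulting rate (Theorem 1) and sparse threshold (Theorem 2) are new. We borrow the weak form of SINDy [14], the idea of smoothing raw local estimates [15], and the two-point method for lower bounds [16].

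Sec. II introduces the force model and the limitation of envelope data. Sec. III describes the measurements. Sec. IV presents the method and proves its optimality. Sec. V treats the recovery of the active terms, and Sec. VI treats prediction. Sec. VII discusses the scope of the results.

## II. Vortex-induced vibration: Force model and envelope dynamics

Let $y$ be the displacement of the locked-in mode and $v=\dot y$, with time scaled by the natural circular frequency. An event occupies $0\le t\le1/\varepsilon$, and $\tau=\varepsilon t$ is the slow time. An event of several hundred cycles, as in [1], has small $\varepsilon$. We write
$$
\ddot y+y=\varepsilon F,\qquad F=\Theta(y,v)\,\xi(\tau), \tag{1}
$$
where $\Theta$ is a row of candidate functions and $\xi$ is a vector of unknown coefficients. Structural damping and all dependence on the wind are absorbed in $\xi(\tau)$. Scanlan's model [3] has $\Theta=(y,v,y^2v)$.

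With $z=y-iv=\rho e^{i\theta}$, Eq. (1) becomes
$$
\dot z=iz-i\varepsilon F,\qquad \dot\rho=-\varepsilon F\sin\theta,\qquad \dot\theta=1-\varepsilon F\cos\theta/\rho. \tag{2}
$$
The envelope $A$ and slow phase $\vartheta$ solve
$$
A'=-\langle F\sin\theta\rangle,\qquad \vartheta'=-\langle F\cos\theta\rangle/A, \tag{3}
$$
where primes denote $d/d\tau$ and brackets denote the mean over the circle $\rho=A$. For Lipschitz $\xi$, the first-order averaging theorem [17] gives $\rho=A+O(\varepsilon)$ throughout the event. An amplitude equation of this kind is what is fitted in [1].

**Proposition 1.** *Let $F$ produce the envelope $A(\tau)$ and phase $\vartheta(\tau)$. For every constant $\lambda$, the force $F+\lambda\,(y^2-A(\tau)^2/4)\,v$ produces the same envelope and phase. Its amplitude law at radius $\rho$ differs from that of $F$ by $\lambda\rho(\rho^2-A^2)/8$.*

*Proof.* The added force equals $-\tfrac{\lambda}{4}[\rho(\rho^2-A^2)\sin\theta+\rho^3\sin3\theta]$. Substitute this in Eq. (3). ∎

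Thus every method based on the averaged envelope and phase has a worst-case error of order one, even for Scanlan's library and without noise. The wind record does not help when the coefficients are free functions of time. Nor does the envelope fix the polynomial order, since $A'=(A'/A^j)A^j$ for every $j$. Regime labels obtained from it rest on the added premise that the coefficients are constant in each window.

The proof also locates the missing information: $\lambda$ appears in the third harmonic.

## III. Bridge measurements: Noise model and candidate libraries

We include buffeting, sensor noise and an unmodeled force $f$:
$$
\begin{aligned}
dz&=iz\,dt-i\varepsilon[\Theta(z)\xi(\varepsilon t)+f(t)]\,dt-i\sqrt\varepsilon\,\sigma_1\,dW_1,\\
dY&=y\,dt+\sqrt\varepsilon\,\sigma_2\,dW_2 .
\end{aligned}\tag{4}
$$
Only the noisy displacement record $Y$ is observed. The Brownian motions $W_1,W_2$ are independent, and $\sigma=\max(\sigma_1,\sigma_2)$. The force $f$ is any nonanticipating process, with $f_*=\sup|f|$ and $\mathbb Ef_*^2\le\Delta^2$.

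The library consists of finitely many linearly independent terms $\rho^{d_j}q_j(\theta)$. Each $d_j$ is a nonnegative integer and each $q_j$ is a real trigonometric polynomial. This includes all monomials in $y,v$. Let $M$ be the highest harmonic in the library.

Fix an amplitude range $0<a_-<a_+$. We cut the terms off smoothly outside $a_-/2\le\rho\le2a_+$, so that they and their derivatives are bounded.

Define the **depth** $\kappa$ of the library as the largest $k$ for which some nonzero combination of its terms is divisible by $(\rho-a)^k$. It is finite, and by scaling it does not depend on $a>0$. Table I gives examples. The first two rows use the fact that a polynomial vanishing on $\rho=a$ is divisible by $y^2+v^2-a^2$.

| Library | Depth $\kappa$ |
|---|---|
| Scanlan's model, or any terms $y^j$ and $y^jv$ | $0$ |
| All monomials of degree at most $d$ | $\lfloor d/2\rfloor$ |
| $y$ and $\rho^{j-1}v$, $0\le j\le3$, giving the amplitude powers $1,A,A^2,A^3$ of [1] | $3$ |

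**Table I.** Depth of several force libraries.

An event is a deterministic pair $(\xi,z(0))$. Let $\zeta(t)$ be its trajectory when $\sigma=0$ and $f=0$. Fix $\beta,L,\gamma>0$ and put $\ell=\lceil\beta\rceil-1$. The event is *admissible* if the following hold.

- **(H1)** The derivatives of $\xi$ of orders $0,\dots,\ell$ are bounded by $L$, and the last is Hölder continuous with exponent $\beta-\ell$ and constant $L$.
- **(H2)** $a_-\le|\zeta|\le a_+$.
- **(H3)** If $\kappa\ge1$, the $M$th harmonic of $\theta\mapsto\Theta(|\zeta(t)|e^{i\theta})\xi(\varepsilon t)$ has amplitude at least $\gamma$ for all $t$.

No stationarity or stability is assumed. Some condition like (H3) is needed: for $F=0$ the motion is an exact circle, and adding a force that vanishes on it changes nothing.

Throughout, $\varepsilon$ is sufficiently small. Positive constants $c,C$ depend only on the library and on $\beta,L,\gamma,a_\pm$. The inequalities of Doob and Gronwall, applied to $e^{-it}(z-\zeta)$, give
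$$
\mathbb E\sup_t|z-\zeta|^2\le C(\sigma_1^2+\Delta^2). \tag{5}
$$

## IV. Data-driven model discovery: Cycle-resolved, time-varying SINDy

### A. The algorithm

Divide the event into $B=\lfloor1/(2\pi\varepsilon)\rfloor$ cycles starting at $t_b=2\pi b$. Put $\tau_b=\varepsilon t_b$, and let $x\in[0,2\pi]$ be the time within a cycle.

Let $E$ be the span of $x^j\cos mx$ and $x^j\sin mx$ for $0\le j,m\le K$. The integer $K$ depends only on the library and $\beta$, and is taken large enough for Lemmas 1 and 2. Choose an orthonormal basis $\phi_k$ of $E$ and define
$$
\psi_k=x^2(2\pi-x)^2\phi_k,\qquad \mathcal Tg=\Big(\int_0^{2\pi}\psi_k\,g\,dx\Big)_k .
$$
The map $\mathcal T$ is injective on $E$, because its weight is positive inside the cycle. Finally, set
$$
\eta=\sigma/\varepsilon^\kappa,\qquad h=\min(1,\eta)^{2/(2\beta+1)},\qquad n=\max(\ell+1,\lceil Bh\rceil).
$$

The method has four steps.

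1. **State.** On each cycle compute $\hat y=\sum_k\phi_k\int\phi_k\,dY$ and $\hat z=\hat y-i\,d\hat y/dx$.
2. **Force.** Compute $\mathbf F_b=\varepsilon^{-1}\big(\int(\psi_k''+\psi_k)\,dY\big)_k$.
3. **Regression.** Among vector polynomials $p(x)$ of degree at most $\ell$, minimize $|\mathbf F_b-\hat Dp|$, where $\hat Dp=\mathcal T[\Theta(\hat z)p]$. Break ties by least norm, and set $\tilde\xi_b=p(0)$.
4. **Smoothing.** Fit a polynomial of degree $\ell$ by least squares to the $n$ points $(\tau_b,\tilde\xi_b)$ nearest in time to $\tau$. Its value at $\tau$, projected onto the ball of radius $L$, is $\hat\xi(\tau)$.

Thresholding is added in Sec. V. Define
$$
r=\min\Big\{1,\ \Big(\frac{\sigma}{\varepsilon^\kappa}\Big)^{2\beta/(2\beta+1)}+\varepsilon^{\beta-\kappa}\Big\}. \tag{6}
$$

**Theorem 1.** *Let $\sigma_1,\sigma_2\ge0$ be arbitrary.*

*(a) For every admissible event and every $\tau\in[0,1]$,*
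$$
\big(\mathbb E|\hat\xi(\tau)-\xi(\tau)|^2\big)^{1/2}\le C\,(r+\Delta/\varepsilon^\kappa).
$$

*(b) Suppose that the library contains $y$, $v$ and at least one other term. Let $L$ be sufficiently large and $\gamma$ sufficiently small, depending on the library and $a_\pm$. Then every estimator of $\xi(1/2)$ has root-mean-square error at least $cr$ for some admissible event with $f=0$.*

In this setting, with $f=0$, consistent recovery as $\varepsilon\to0$ is therefore possible exactly when $\sigma/\varepsilon^\kappa\to0$ and $\beta>\kappa$. For Scanlan's library the error is of order $\sigma^{2\beta/(2\beta+1)}+\varepsilon^\beta$, compared with order one for envelope methods.

In proving (a), we may assume $\eta\le1$ and $\beta>\kappa$. Otherwise $r=1$, and the final projection suffices.

### B. Conditioning on one cycle

Let $\bar z$ be the noise-free continuation, with $f=0$, of the actual state $z(t_b)=ae^{i\theta_b}$ over cycle $b$. Define $\bar Dp=\mathcal T[\Theta(\bar z)p]$. Both are determined at time $t_b$.

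Let $\mathcal A_b$ be the event $|z(t_b)-\zeta(t_b)|\le c_0$, where $c_0$ is a small constant. Let $G_b$ be the largest value of $|W_j(t_b+x)-W_j(t_b)|$ over the cycle and $j=1,2$. It has bounded moments of every order. By integration by parts, the Wiener integral of a fixed smooth function over the cycle is bounded by $CG_b$.

**Lemma 1.** *On $\mathcal A_b$,*
$$
e_b:=\sup_x\big(|z-\bar z|+|\hat z-\bar z|\big)\le C\big(\varepsilon^{\beta+1}+\sqrt\varepsilon\,\sigma G_b+\varepsilon f_*\big).
$$

*Proof.* Gronwall's inequality gives the bound for $z-\bar z$. Next,
$$
\bar z(x)=z(t_b)e^{ix}-i\varepsilon\int_0^xe^{i(x-x')}\,\Theta(\bar z(x'))\,\xi(\tau_b+\varepsilon x')\,dx'. \tag{7}
$$
Call a finite combination of the functions $x^je^{imx}$, $m\in\mathbb Z$, an exponential polynomial. Suppose that
$$
\bar z=z(t_b)e^{ix}+\varepsilon P+O(\varepsilon^k+\varepsilon^{\beta+1}),
$$
where $P$ is an exponential polynomial of bounded order and size. This holds for $k=1$ with $P=0$.

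In Eq. (7), replace $\xi$ by its Taylor polynomial of degree $\ell$. Replace $\Theta(\bar z)$ by its Taylor polynomial of degree $k$ about $z(t_b)e^{ix}$, with increment $\varepsilon P$. The Cartesian derivatives of $\Theta$ along a circle are trigonometric polynomials. We therefore obtain the same statement with $k+1$ in place of $k$.

After finitely many steps, $\bar z=Z+O(\varepsilon^{\beta+1})$ with $\operatorname{Re}Z\in E$. Since $Z$ has the form (7) with a real force, $d(\operatorname{Re}Z)/dx=-\operatorname{Im}Z$. Step 1 thus reproduces $Z$ exactly from $\operatorname{Re}Z$. All norms on $E$ are equivalent, so
$$
\sup|\hat z-Z|\le C\big(\sup|z-Z|+\sqrt\varepsilon\,\sigma G_b\big),
$$
which proves the lemma. ∎

The regression has singular values of very different sizes, so we use a weighted norm. Near the circle $\rho=a$, expand and define
$$
\Theta(\rho e^{i\theta})p(x)=\sum_k(\rho-a)^kg_k(x,\theta),\qquad \|p\|=\sum_{k=0}^{\kappa}\varepsilon^k\sup|g_k|. \tag{8}
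$$
Put $\varepsilon_*=1$ if $\kappa=0$, and $\varepsilon_*=\varepsilon$ otherwise.

**Lemma 2.** *On $\mathcal A_b$, every $p$ of degree at most $\ell$ satisfies*
$$
\varepsilon^\kappa\sup|p|\le C\|p\|,\qquad |\bar Dp|\ge c\|p\|.
$$
*If $e_b\le\varepsilon_*$, then also $|(\hat D-\bar D)p|\le C(e_b/\varepsilon_*)\|p\|$.*

*Proof.* By the definition of depth, $g_0=\dots=g_\kappa=0$ forces $p=0$. Compactness in $a$ gives $\sup|p|\le C\sum_{k\le\kappa}\sup|g_k|$, and the first inequality follows.

Suppose $\kappa\ge1$. Then $\xi$ is Lipschitz, and Eq. (2) shows that $\bar z$ has phase $\theta_b+x+O(\varepsilon)$ and modulus $a+\varepsilon w(x)+O(\varepsilon^2)$, where
$$
w(x)=-\int_0^x\Theta\big(ae^{i(\theta_b+x')}\big)\xi(\tau_b)\,\sin(\theta_b+x')\,dx'.
$$
The terms with $k>\kappa$ in Eq. (8) contribute $O(\varepsilon^{\kappa+1}\sup|p|)=O(\varepsilon\|p\|)$. Hence
$$
\Theta(\bar z)p=\sum_{k=0}^\kappa\varepsilon^kg_k(x,\theta_b+x)\,w(x)^k+O(\varepsilon\|p\|). \tag{9}
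$$

The highest frequency of a nonzero real exponential polynomial is nonnegative, and it adds under multiplication. For small $c_0$, (H3) shows that the force at radius $a$ has $M$th harmonic at least $\gamma/2$. Thus $w$ has highest frequency exactly $M+1$. If $g_k\neq0$, the $k$th term of Eq. (9) has highest frequency in
$$
[\,k(M+1),\ k(M+1)+M\,].
$$
These intervals are disjoint, so the terms cannot cancel.

The sum in Eq. (9) lies in $E$ for large $K$. Its image under $\mathcal T$ is therefore an injective linear function of the tuple $(\varepsilon^kg_k)_{k\le\kappa}$. This holds on the whole finite-dimensional space of tuples of degree at most $\ell$ in $x$ and $M$ in $\theta$. The function depends continuously on $\theta_b$ and on the Fourier coefficients of the force, which range over a compact set independent of $\varepsilon$. Consequently $|\bar Dp|\ge(c-C\varepsilon)\|p\|$.

For the last claim, the segment from $\bar z$ to $\hat z$ lies within $C\varepsilon$ of the circle. By Eq. (8), the gradient of $\Theta p$ there is at most $C\|p\|/\varepsilon$.

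If $\kappa=0$, Eq. (9) holds with its single term $g_0$, and the same argument applies without $w$. The last claim then follows from the Lipschitz bound on $\Theta$. ∎

### C. Error of the method

We now prove Theorem 1(a). Let $\Omega$ be the event that
$$
\sup|z-\zeta|\le c_0,\qquad f_*\le c_0,\qquad \sqrt\varepsilon\,\eta\,G_b\le c_0\ \text{ for all } b.
$$
Eq. (5) and Markov's inequality, with fourth moments for $G_b$, give
$$
\mathbb P(\Omega^c)\le C(\sigma^2+\Delta^2+\varepsilon\eta^4)\le C(\eta^2+\Delta^2). \tag{10}
$$
On $\Omega$, Lemma 1 gives
$$
e_b/\varepsilon_*\le C\big(\varepsilon+\sqrt\varepsilon\,\eta G_b+\varepsilon f_*/\varepsilon_*\big). \tag{11}
$$
For small $c_0$, Lemma 2 then yields $|\hat Dp|\ge c\|p\|$ on every cycle.

Let $p^*(x)$ be the Taylor polynomial of degree $\ell$ of $\xi(\tau_b+\varepsilon x)$. Each $\psi_k$ vanishes with its derivative at both ends of the cycle. Two integrations by parts give
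$$
\mathbf F_b=\hat Dp^*+N_b+\mathcal T[\Theta(z)\xi+f-\Theta(\hat z)p^*], \tag{12}
$$
where
$$
N_b=\varepsilon^{-1/2}\Big(\sigma_1\!\int\psi_k\,dW_1+\sigma_2\!\int(\psi_k''+\psi_k)\,dW_2\Big)_k .
$$
The vector $N_b$ is centered and independent of the past, and $|N_b|\le C\sigma\varepsilon^{-1/2}G_b$. On $\Omega$, the last term of Eq. (12) is at most $C(\varepsilon^\beta+\sqrt\varepsilon\,\sigma G_b+f_*)$.

The matrix $\hat D$ depends on the same noise as $N_b$, so we compare it with $\bar D$. Let $\hat q$ and $\bar q$ be the least-squares solutions of $\hat Dq=N_b$ and $\bar Dq=N_b$, and put $q=\hat q-\bar q$. The normal equations give
$$
|\hat Dq|^2=(N_b-\bar D\bar q)\cdot(\hat D-\bar D)q-\big((\hat D-\bar D)\bar q\big)\cdot\hat Dq .
$$
Since $|N_b-\bar D\bar q|\le|N_b|$ and $\|\bar q\|\le C|N_b|$, Lemma 2 implies
$$
\|\hat q-\bar q\|\le C(e_b/\varepsilon_*)|N_b|. \tag{13}
$$

Set $m_b=\bar q(0)$ on $\mathcal A_b$ and $m_b=0$ otherwise. These are martingale differences with $\mathbb E|m_b|^2\le C\eta^2/\varepsilon$. Combining Eqs. (11)–(13) with the first inequality of Lemma 2, we find on $\Omega$ that
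$$
\tilde\xi_b=\xi(\tau_b)+m_b+R_b,\qquad |R_b|\le C\big[\varepsilon^{\beta-\kappa}+\eta(1+G_b)^2+f_*/\varepsilon^\kappa\big]. \tag{14}
$$
The product of $f_*$ and $G_b$ was bounded here using $\sqrt\varepsilon\,\eta G_b\le c_0$ and $\varepsilon_*\ge\varepsilon^\kappa$.

Before projection, Step 4 returns $\sum_b\alpha_b\tilde\xi_b$, with deterministic weights that reproduce polynomials of degree $\ell$. They satisfy $|\alpha_b|\le C/n$. Indeed, the rescaled Gram matrix of $n\ge\ell+1$ equally spaced points is positive definite and has a positive definite limit.

The smoothing bias is therefore at most $C(n\varepsilon)^\beta$. The martingale sum has root-mean-square size at most $C\eta/\sqrt{n\varepsilon}$. Projection does not increase the error, and it bounds the error by $2L$ on $\Omega^c$. By Eqs. (10) and (14), the total error is at most
$$
C\Big[(n\varepsilon)^\beta+\frac{\eta}{\sqrt{n\varepsilon}}+\varepsilon^{\beta-\kappa}+\eta+\frac{\Delta}{\varepsilon^\kappa}\Big].
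$$
Since $n\varepsilon$ is comparable to $\max(h,\varepsilon)$, part (a) follows. ∎

This proof uses smoothness and (H3) only on the window around $\tau$. Elsewhere it needs only $|\xi|\le L$, so abrupt changes of regime outside the window are allowed.

### D. Optimality of the method

We use two standard facts about the Kullback–Leibler divergence KL.

- Suppose two diffusions start at the same point and have noise of strength $\nu$ in one coordinate. If their drifts differ only in that coordinate, by a bounded amount $g$, then $\mathrm{KL}=\mathbb E\int g^2dt/(2\nu^2)$. This is Girsanov's formula [18].
- The two error probabilities of any test between two laws sum to at least $e^{-\mathrm{KL}}/2$ [16].

If two events have bounded divergence, every estimator thus has error comparable to their separation on at least one of them.

**Lemma 3.** *Take two events with the same initial state, $f=0$, coefficients $\xi_0,\xi_1$ bounded by $L$, and noise-free trajectories $\zeta_0,\zeta_1$. Put $\Phi=\Theta(\zeta_0)(\xi_1-\xi_0)$. With $0/0=0$, their records satisfy*
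$$
\mathrm{KL}\le C+\min\Big\{\frac{\varepsilon}{\sigma_1^2}\int\Phi^2dt,\ \ \frac1{2\varepsilon\sigma_2^2}\int|\zeta_1-\zeta_0|^2dt\Big\}.
$$

*Proof.* Let $\sigma_1>0$. The drifts of the two state processes differ by at most $\varepsilon(|\Phi|+C|z-\zeta_0|)$. Girsanov's formula and Eq. (5) give the first bound for the state paths, and hence for the records.

For the second bound, consider the deviation $X=z-\zeta_j$ under event $j$. Its drift is
$$
iX-i\varepsilon[\Theta(\zeta_j+X)-\Theta(\zeta_j)]\xi_j .
$$
The two drifts differ by at most $C\varepsilon|X|$, in the direction of the noise. By Eq. (5), the laws of $X$ have divergence at most $C$. Given $X$, the records are Brownian motions of strength $\sqrt\varepsilon\,\sigma_2$ whose drifts differ by $\operatorname{Re}(\zeta_1-\zeta_0)$. The chain rule for KL gives the second bound.

If $\sigma_1=0$, then $X=0$ and the second bound still holds. The first is finite only if $\Phi=0$, in which case $\zeta_1=\zeta_0$. ∎

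To prove Theorem 1(b), we construct a reference event and one alternative for each term in Eq. (6).

*The reference event.* Let $a=(a_-+a_+)/2$. Let $Q$ be a library term containing harmonic $M$, with $Q=y$ if $M=1$. Take $F=Q+\mu v$ and $z(0)=a$. By Eq. (2), one turn changes $\rho$ by
$$
\varepsilon\big(\pi a\mu-2\pi\langle Q\sin\theta\rangle\big)+O(\varepsilon^2).
$$
By the intermediate value theorem, some bounded $\mu$ closes the orbit. This gives constant coefficients $\xi_0$ and a periodic trajectory
$$
\zeta_0=ae^{i\omega t}+O(\varepsilon),\qquad \omega=1+O(\varepsilon),
$$
of period $T=2\pi/\omega$.

For large $L$ and small $\gamma$, (H1)–(H3) hold with a fixed margin. By Gronwall's inequality, they persist under any perturbation of $\xi_0$ whose Hölder norm is a sufficiently small constant.

If $\kappa\ge1$, choose a unit vector $\mathbf n$ with $\Theta\mathbf n$ divisible by $(\rho-a)^\kappa$. Since $|\zeta_0|-a$ and all its time derivatives are $O(\varepsilon)$, the periodic function $u=\Theta(\zeta_0)\mathbf n$ and all its derivatives are $O(\varepsilon^\kappa)$. If $\kappa=0$, this is true for every unit vector.

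*The smoothness term.* If $\kappa=0$, choose $\mathbf n$ so that $u=0$ at $\tau=1/2$. Let $\mathbf e(t)$ have entries $y/\rho^2$ and $v/\rho^2$, evaluated on $\zeta_0$, in the positions of the terms $y$ and $v$, and zeros elsewhere. Then $\Theta(\zeta_0)\mathbf e=1$. Set
$$
\xi_1(\varepsilon t)=\xi_0+\delta\,[\mathbf n-u(t)\mathbf e(t)],\qquad \delta=c_1\min(1,\varepsilon^{\beta-\kappa}).
$$
The $j$th slow-time derivative of $u\mathbf e$ is $O(\varepsilon^{\kappa-j})$. By interpolation, its Hölder norm is $O(\varepsilon^{\kappa-\beta})$, so this event is admissible for small $c_1$.

Here $\Phi=0$, so the divergence is bounded at every noise level. The separation at $\tau=1/2$ is at least $\delta/2$. This gives the lower bound $c\min(1,\varepsilon^{\beta-\kappa})$.

*The noise term.* It remains to prove the lower bound $ch^\beta$. If $h<4\varepsilon T$, this follows from the bound just proved, so assume $h\ge4\varepsilon T$. We first arrange that
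$$
\int_0^Te^{-i\omega t}u(t)\,dt=0. \tag{15}
$$
For $\kappa=0$, these are two real linear conditions on at least three coefficients, so a suitable unit vector exists. For $\kappa\ge1$, the corresponding integrals of $y$ and $v$ are $\pi a+O(\varepsilon)$ and $i\pi a+O(\varepsilon)$. Changing those two entries of $\mathbf n$ by $O(\varepsilon^\kappa)$ therefore gives Eq. (15), with $|\mathbf n|\ge1/2$ and $u=O(\varepsilon^\kappa)$.

Let $\chi_0$ be a smooth bump, equal to one on $[-1/8,1/8]$ and supported in $[-1/4,1/4]$. Let $\chi(\tau)$ be the centered moving average of $\chi_0((\tau-\tfrac12)/h)$ over length $\varepsilon T$. Then $\chi(1/2)=1$, its support lies in $|\tau-1/2|\le3h/8$, and its Hölder norm is $O(h^{-\beta})$. Hence
$$
\xi_1=\xi_0+\delta\chi\,\mathbf n,\qquad \delta=c_1h^\beta,
$$
is admissible for small $c_1$, and
$$
\int\Phi^2dt\le C\delta^2\varepsilon^{2\kappa-1}h. \tag{16}
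$$

To bound the change of trajectory, put $J(t)=\varepsilon\int_0^te^{-i\omega t'}\Phi(t')\,dt'$. By Eq. (15), $e^{-i\omega t}u$ has a primitive of size $O(\varepsilon^\kappa)$. Integration by parts gives $|J|\le C\delta\varepsilon^{\kappa+1}$. Moreover, $J$ vanishes before and after the support of $\chi$, because a moving average over one period is orthogonal to every periodic function of mean zero.

Subtracting the two equations of motion in the frame rotating at frequency $\omega$ gives
$$
|\zeta_1-\zeta_0|(t)\le|J(t)|+C\varepsilon\int_0^t|\zeta_1-\zeta_0|\,dt'.
$$
By Gronwall's inequality, $|\zeta_1-\zeta_0|\le|J|+C\delta\varepsilon^{\kappa+1}h$. Therefore
$$
\int|\zeta_1-\zeta_0|^2dt\le C\delta^2\varepsilon^{2\kappa+1}h. \tag{17}
$$
Lemma 3 and Eqs. (16)–(17) give $\mathrm{KL}\le C+Ch^{2\beta+1}/\eta^2\le C$. The separation at $\tau=1/2$ is at least $\delta/2$, which completes the proof. ∎

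## V. Distinguishing dynamical regimes: Recovery of the active terms

A dynamical regime is a set of active terms. We now let the library contain all monomials of degree at most $d_{\max}$, and ask when that set can be found. The full library has depth $\lfloor d_{\max}/2\rfloor$, but sparsity removes the dependence on the degree.

### A. Depth of a sparse library

Hajós' lemma says that a nonzero polynomial in one variable with a nonzero root of multiplicity $k$ has at least $k+1$ terms (see [19]). For a circle the count is quadratic. Our proof counts independent derivatives, in the spirit of [20].

**Lemma 4.** *Let $\Gamma=y^2+v^2-a^2$ with $a>0$. A nonzero real polynomial divisible by $\Gamma^k$ has at least $(k+1)(k+2)/2$ monomials. Equality holds for $\Gamma^k$.*

*Proof.* Increasing $k$ if necessary, write the polynomial as $P=\Gamma^kQ$, where $Q$ is not identically zero on the circle. Let $q$ be a nonzero polynomial in two variables of degree $j\le k$, with leading homogeneous part $q_j$. The product rule gives
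$$
q(y\partial_y,v\partial_v)P=\Gamma^{k-j}\Big[\frac{k!}{(k-j)!}\,q_j(2y^2,2v^2)\,Q+\Gamma\tilde Q\Big]
$$
for some polynomial $\tilde Q$. Both $Q$ and $q_j(2y^2,2v^2)$ have only finitely many zeros on the circle, so this expression is nonzero.

Thus $q\mapsto q(y\partial_y,v\partial_v)P$ is injective on a space of dimension $(k+1)(k+2)/2$. Its image lies in the span of the monomials of $P$, since each monomial is an eigenvector of both operators. This proves the bound. The trinomial expansion of $\Gamma^k$ gives equality. ∎

Define
$$
k_s=\max\Big\{k:\ \frac{(k+1)(k+2)}2\le2s\Big\}=\Big\lfloor\frac{\sqrt{16s+1}-3}{2}\Big\rfloor .
$$
By Lemma 4, every library of at most $2s$ monomials has depth at most $k_s$.

### B. The threshold for regime identification

Take $f=0$ and fix a time $\tau$. An event is *$s$-sparse* if it satisfies (H1), (H2) and the following conditions.

- Its coefficients vanish outside a set $S$ of at most $s$ monomials.
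- Each coefficient in $S$ has modulus at least $\gamma$ at time $\tau$.
- If $d$ is the largest degree in $S$, the $d$th harmonic of the force on the circle of radius $|\zeta|$ has amplitude at least $\gamma$ at all times.

The $d$th harmonic is nonzero whenever the leading homogeneous part of the force is not divisible by $y^2+v^2$, for example when it is a single monomial. Neither $S$ nor $d$ is known.

**Theorem 2.** *Let $\varepsilon\to0$ with $s$, $d_{\max}$ and the class constants fixed.*

*(a) If $\beta>k_s$ and $\sigma/\varepsilon^{k_s}\to0$, the procedure below returns $S$ with probability tending to one, uniformly over $s$-sparse events.*

*(b) Let $s\ge2$, $d_{\max}\ge2k_s+1$, and $\gamma$ be sufficiently small. If $\beta\le k_s$, or if $\sigma_1/\varepsilon^{k_s}$ is bounded away from zero, then every procedure has worst-case error probability bounded away from zero.*

*Proof of (a).* We first find the degree. The library $\Theta^\circ=(1,\cos m\theta,\sin m\theta)_{1\le m\le d_{\max}}$ has depth zero. Let $g(\tau)$ be the Fourier coefficients of the true force on the circle of radius $|\zeta(\tau/\varepsilon)|$. By Eq. (2), this radius is Lipschitz in $\tau$. Hence $g$ has bounded Hölder norm with exponent $\min(\beta,1)$.

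Regard the system as Eq. (4) with library $\Theta^\circ$, coefficients $g$, and unmodeled force $\Theta(z)\xi-\Theta^\circ(z)g$. This force vanishes at $z=\zeta$, so the noise-free trajectory is unchanged and Eq. (5) gives $\Delta\le C\sigma$. Theorem 1(a) then estimates $g(\tau)$ consistently. The true force has no harmonic above $d$. With probability tending to one, $d$ is therefore the highest harmonic whose estimated amplitude exceeds $\gamma/2$.

Next, run the method of Sec. IV with each library $V$ of at most $2s$ monomials of degree at most $d$. Let $\hat S(V)$ consist of the terms whose estimates exceed $\gamma/2$ in modulus. If $V\supseteq S$, its depth is at most $k_s$, its highest harmonic is $d$, and (H3) holds. By Theorem 1(a) and a union bound, $\hat S(V)=S$ for all these $V$ with probability tending to one.

Return a set $S'$ of at most $s$ of these monomials such that $\hat S(V)=S'$ for every $V\supseteq S'$. On the event just described, $S$ passes this test. Any other $S'$ fails for $V=S\cup S'$. ∎

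*Proof of (b).* Put $k=k_s\ge1$. For a small fixed $\lambda>0$, split the monomials of
$$
\lambda v\,(y^2+v^2-a^2)^k=F_1-F_0 \tag{18}
$$
into two disjoint groups. Assign $v^{2k+1}$ to $F_0$. Assign the other $k$ terms of highest degree, and the linear term $v$, to $F_1$. Since $2s\ge(k+1)(k+2)/2\ge2k+1$, we have $s\ge k+1$, and the remaining terms can be distributed so that each group has at most $s$.

The left side of Eq. (18) has only a first harmonic on any circle about the origin. Thus $F_0$ and $F_1$ have the same nonzero harmonic of order $2k+1$.

Let $a=a(\tau)$ solve the amplitude equation of $F_0$ at radius $a$, starting from $(a_-+a_+)/2$. By homogeneity, this equation is $a'=\text{const}\cdot\lambda a^{2k+1}$. For small $\lambda$, its solution is smooth and stays inside $(a_-,a_+)$.

Start both events at $z=a(0)$. Averaging gives $|\zeta_0|=a+O(\varepsilon)$. Hence $\Phi=O(\varepsilon^k)$ and, by Gronwall's inequality, $\zeta_1-\zeta_0=O(\varepsilon^k)$. For small $\lambda$, and then small $\gamma$, both events are $s$-sparse. Their active sets differ, and Lemma 3 gives
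$$
\mathrm{KL}\le C+C\varepsilon^{2k}/\sigma_1^2 .
$$
This is bounded when $\sigma_1/\varepsilon^k$ is bounded away from zero.

If instead $\beta\le k$, subtract $\lambda(|\zeta_0|^2-a^2)^k$ from the coefficient of $v$ in $F_1$. This correction and all its fast-time derivatives are $O(\lambda\varepsilon^k)$. Its slow-time Hölder norm is $O(\lambda\varepsilon^{k-\beta})=O(\lambda)$, so the event remains $s$-sparse with the same active set. Now $\Phi=0$, and the divergence is bounded at every noise level. ∎

As in Sec. IV C, part (a) needs the active set to be fixed only near $\tau$. It therefore applies to each regime of an event that passes through several. Once $S$ is found, refitting on $S$ gives the estimator of Theorem 1 with the depth of $S$ itself.

## VI. Prediction for the VIV of a modified bridge

Reproducing a measured event is a weak test of a time-varying model, as Proposition 1 shows. A design question is more demanding: how would the bridge have responded to the same wind with an added damper, or from another initial state?

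Assume that the intervention leaves the aerodynamic coefficients unchanged. Let $\zeta^\mu$ solve Eq. (1) with force $\Theta\xi-\mu v$, where $0\le\mu\le L$, from any chosen initial state. Let $\hat\zeta^\mu$ solve the same problem with $\hat\xi$. Gronwall's inequality in the rotating frame gives
$$
\sup_t|\hat\zeta^\mu-\zeta^\mu|\le C\int_0^1|\hat\xi-\xi|\,d\tau .
$$
By Minkowski's inequality and Theorem 1(a),
$$
\Big(\mathbb E\sup_t|\hat\zeta^\mu-\zeta^\mu|^2\Big)^{1/2}\le C\,(r+\Delta/\varepsilon^\kappa). \tag{19}
$$
This controls the whole waveform over the whole modified event.

Envelope data admit no such guarantee. Consider the two-term forces
$$
F_0=(a^2/4-y^2)\,v,\qquad F_1=(v^2-3a^2/4)\,v .
$$
By Eq. (3), their amplitude laws are
$$
A'=\tfrac18A(a^2-A^2),\qquad A'=\tfrac38A(A^2-a^2).
$$
Both produce the envelope $A\equiv a$. After a disturbance, the first returns toward that amplitude and the second moves away from it.

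Their difference is $v(y^2+v^2-a^2)$. By Lemma 3, even the waveform cannot distinguish them with vanishing error when $\sigma_1/\varepsilon$ is bounded away from zero. By Theorem 2(a), it does so when $\sigma/\varepsilon\to0$.

## VII. Discussion and outlook

We have given a version of time-varying SINDy that recovers the aeroelastic force from one noisy event, with an error that is optimal up to a constant. The difficulty of the problem is set by the depth of the library. For sparse polynomial forces, the relevant depth grows only as $2\sqrt s$.

These results offer guidance on library design. Scanlan's library and its extensions by terms $y^j$ and $y^jv$ need only small noise. Under the harmonic condition of Sec. V, so does the polynomial degree of the force. Separating van der Pol damping from Rayleigh damping needs buffeting small compared with $\varepsilon$. The library in the last row of Table I, which realizes all four amplitude powers used in [1], needs noise small compared with $\varepsilon^3$.

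We have not tested the method on field or simulated data, and the constants have not been optimized. The model has one mode, a known nominal frequency and a continuous displacement record. The algorithm uses $\beta$, $L$ and $\sigma$, and the sparse search uses $s$ and $\gamma$ and is combinatorial in $s$. Colored turbulence and wake memory are covered only through $\Delta$.

The lower bounds concern one event whose length is comparable to the time scale of amplitude change. They do not exclude learning from long stationary records, or from many events that share a fixed dependence on the wind. Combining cycle-resolved estimates across such events is a natural next step.
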